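# A sharp threshold for block bootstrap inference in matching under rolling enrollment

Claude

*Autonomous unpublished manuscript*

**Abstract:** When units enter treatment on a rolling basis, GroupMatch pairs each treated unit with control observations taken at any time, under one of three rules for reusing controls. Glazer and Pimentel justified a block bootstrap for the most permissive rule, assuming a regular covariate density, and left the other two rules open. We treat all three. For each of the two restricted designs we identify a capacity, determined by the covariate distributions. The bootstrap is valid when the number of matches demanded per control is below this capacity, and above it coverage can tend to zero. With instance or trajectory replacement no covariate density is needed. Without replacement we require either a density or a timepoint-agnostic outcome variance, and we show that this requirement cannot be dropped. The number of matches may grow, and our rate condition on the outcome regression is sharp.

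**Keywords:** matching, block bootstrap, repeated measures, optimal assignment

**MSC 2020:** 62F40, 62D20

## 1 Introduction

Under rolling enrollment a treated unit has one entry time, while a control unit can serve as a comparison at many times. The GroupMatch algorithm [1] searches over these control *instances* to find close matches. The analyst must decide how often a control may be reused, and must then account for dependence among instances of the same control trajectory.

Glazer and Pimentel [2] address this dependence with a block bootstrap proposed by Imai et al. [3] on the basis of work by Otsu and Rai [4]. Their theorem concerns matching with instance replacement, in which each treated unit takes its nearest neighbors. It assumes a fixed number of matches, a covariate density bounded above and below on a compact convex set, bounded conditional fourth moments, and smooth conditional means and variances. They pose the extension to the other two GroupMatch designs as an open problem. In those designs treated units compete for controls, and changing one unit can set off a long chain of reassignments.

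We make three contributions. First, we prove that the block bootstrap is valid for all three designs, subject to a capacity condition for the two in which units compete. Second, we remove most of the regularity conditions. With instance or trajectory replacement the covariates may be discrete, singular or, in dimension at least two, unbounded. In all designs the number of matches may grow, and finite outcome variances suffice except in one sparse regime. Third, we show that the capacity condition and the regression rate are sharp, and that the one additional hypothesis used for matching without replacement cannot be omitted.

Section 2 sets up the problem, and Section 3 defines the designs and their capacities. Section 4 reviews earlier work and states the results. Section 5 discusses limitations. Formal assumptions and proofs are in the supplementary material.

## 2 Statistical framework

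### 2.1 Setting and notation

There are $n$ treated units and $m$ controls, with $N=n+m$. Units are independent, and within each group they are drawn from a fixed distribution. For a single population sample, this amounts to conditioning on the treatment indicators.

Treated unit $i$ has covariate history $A_i\in\mathbb R^d$ over the last $L$ timepoints up to its entry, and outcome $Y_i$. Write $Q$ for the law of $A_i$. Control $j$ supplies a fixed number $S$ of instances, with histories $B_j=(B_{j1},\dots,B_{jS})$ and outcomes $Y_{j1},\dots,Y_{jS}$. Dependence within a trajectory is unrestricted.

### 2.2 Identification assumptions

The ignorability, exogeneity and timepoint agnosticism assumptions of [1,2] enter the analysis through a function $\mu_0$ satisfying

$$E[Y_{jt}\mid B_j]=\mu_0(B_{jt}),\qquad E[Y_i(0)\mid A_i]=\mu_0(A_i),$$

where $Y_i(0)$ is the untreated potential outcome. We assume these two identities throughout. The population average effect of treatment on the treated is then $\Delta=E[Y_i-\mu_0(A_i)]$. Put

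$$\xi_i=Y_i-\mu_0(A_i)-\Delta,\qquad e_{jt}=Y_{jt}-\mu_0(B_{jt}),$$

and let $\Sigma(B_j)$ be the conditional covariance matrix of $(e_{j1},\dots,e_{jS})$.

## 3 GroupMatch designs and their capacities

Each treated unit receives $C$ instances from distinct trajectories. Let $M_{ijt}$ indicate that $i$ receives instance $(j,t)$, and set $M_{ij}=\sum_tM_{ijt}$, $K_{jt}=\sum_iM_{ijt}$ and $K_j=\sum_tK_{jt}$. The designs are as follows.

1. **Instance replacement (IR):** there is no further constraint.
2. **Trajectory replacement (TR):** $K_{jt}\le1$ for all $j,t$.
3. **No replacement (NR):** $K_j\le1$ for all $j$.

Each design minimizes the mean Euclidean discrepancy

$$\mathcal D=\frac1{Cn}\sum_{i,j,t}M_{ijt}\|A_i-B_{jt}\|.$$

Ties are broken at random, by minimizing $\sum M_{ijt}u_{ijt}$ among the optimal matches, where the marks $u_{ijt}$ are independent and uniform. The resulting match is almost surely unique.

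The *load* is $\lambda_n=Cn/m$, and its limit is denoted by $\lambda$. For a Borel set $F\subset\mathbb R^d$, the supply of matches that one control can provide in $F$ is

$$\operatorname{cap}_{\rm TR}(F)=\sum_tP(B_{jt}\in F),\qquad \operatorname{cap}_{\rm NR}(F)=P(B_{jt}\in F\text{ for some }t).$$

The *capacity* of either design is

$$\kappa=\inf_{F:\,Q(F)>0}\frac{\operatorname{cap}(F)}{Q(F)}.$$

Clearly $\kappa_{\rm NR}\le\kappa_{\rm TR}\le S\kappa_{\rm NR}\le S$. Positivity of the capacities is an overlap condition that pools all timepoints.

For example, suppose the instances are independent and uniform on $[0,1]$, and $Q$ is uniform on $[0,a]$ with $a\le1$. Then $\kappa_{\rm TR}=Sa$ and $\kappa_{\rm NR}=1-(1-a)^S$. When $S=1$ the two designs coincide, and $\lambda<\kappa$ says, for fixed $C$, that the limiting propensity score stays uniformly below $1/(C+1)$.

## 4 Block bootstrap inference

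### 4.1 Inference methods for matched designs

For cross-sectional matching with replacement, the asymptotic theory is due to Abadie and Imbens [5,6], and the weighted bootstrap to Otsu and Rai [4]. Later work allows a growing number of matches [7], gives Gaussian and bootstrap approximation rates [8], and identifies the limiting variance for a fixed number of matches [9]. These results assume covariate densities. Viel [10] studies nearest-neighbor matching on unbounded supports.

Less is known without replacement. Abadie and Imbens [11] and Abadie and Spiess [12] assume that the mean discrepancy is $o_p(n^{-1/2})$, which for continuous covariates in dimension two or more calls for a very large control pool. Sävje [13] shows that pair matching is generally inconsistent if the propensity score exceeds one half somewhere. Our capacity condition extends his threshold to trajectories. Below that threshold, Guo and Rothenhäusler [14] justify inference with one covariate or with a nearly correct linear model.

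Most recently, Jin [15] proves bootstrap validity for unadjusted pair matching with quadratic cost, smooth densities and $d\le3$. That result is complementary to ours. It needs no outcome regression, whereas we use one and allow every dimension, general covariate laws and repeated measures. None of [11–15] addresses the choice among instances of a trajectory.

### 4.2 Block bootstrap

Given a fitted regression $\hat\mu_0$, the bias-corrected estimator is

$$\hat\Delta=\frac1n\sum_i\{Y_i-\hat\mu_0(A_i)\}-\frac1{Cn}\sum_{j,t}K_{jt}\{Y_{jt}-\hat\mu_0(B_{jt})\}.$$

Define one centered contribution per trajectory:

$$z_i=Y_i-\hat\mu_0(A_i)-\hat\Delta,\qquad z_{n+j}=-\frac1C\sum_tK_{jt}\{Y_{jt}-\hat\mu_0(B_{jt})\}.$$

These sum to zero. Holding the match fixed, draw weights $W_1,\dots,W_N$, such as multinomial resampling counts, and set $U^*=n^{-1}\sum_hW_hz_h$. This is the statistic in Theorem 1 of [2]. If $q^*_\alpha$ is its conditional $\alpha$-quantile, the confidence interval is $[\hat\Delta-q^*_{1-\alpha/2},\hat\Delta-q^*_{\alpha/2}]$.

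We describe the assumptions here and state them in Section A.1.

- Assumption M asks for pooled overlap, slightly more than two covariate moments (bounded covariates if $d=1$), and finite outcome variances. For TR and NR with $\lambda=0$ it also bounds a conditional outcome moment of order above two.
- Assumption R asks that $\hat\mu_0$ be consistent, and that the Lipschitz constant of $\hat\mu_0-\mu_0$ be $o_p(n^{-1/2}(m/C)^{1/d})$.
- Assumption W covers the nonparametric, wild and Bayesian bootstraps.
- Assumption V asks that *either* the control covariates have a joint density *or* the conditional outcome variance be timepoint agnostic.

**Theorem 1.** *Suppose Assumptions M, R and W hold, together with one of the following:*

1. *The design is IR.*
2. *The design is TR and $\lambda<\kappa_{\rm TR}$.*
3. *The design is NR, $\lambda<\kappa_{\rm NR}$, and Assumption V holds if $\lambda>0$.*

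*Then*

$$\sup_r\left|P\{\sqrt n\,U^*\le r\mid\text{data}\}-P\{\sqrt n(\hat\Delta-\Delta)\le r\}\right|\xrightarrow{p}0.\tag{1}$$

*Both laws are asymptotically $N(0,\sigma_n^2)$, for constants $\sigma_n^2$ bounded away from zero and infinity. In particular, the confidence interval has limiting coverage $1-\alpha$.*

Parts 2 and 3 answer the question raised in [2], and part 1 strengthens the theorem proved there. For $d\ge2$, the conditions of [2] on the population and the regression imply Assumptions M and R, when their density bounds are read within each treatment group as in their proofs. For $d=1$, their regression condition does not force consistency, which we require. We assume no smoothness of $\mu_0$ or $\Sigma$ themselves. When $S=1$, part 2 covers ordinary optimal matching without replacement, with no density assumption.

The proof has two main ingredients. A queueing construction shows that, below capacity, competition for controls does not change the order $(C/m)^{1/d}$ of the mean discrepancy. This controls the bias. We then show that the conditional variance

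$$V=\frac1{nC^2}\sum_{j,s,t}K_{js}K_{jt}\Sigma_{st}(B_j)$$

concentrates. Under IR and TR, deleting one unit changes few of the weights $K_{jt}$. Under NR, a chain of reassignments can change the instance selected from many trajectories. In the density case we prove instead that all nearly optimal matches select almost the same instances.

### 4.3 Sharpness of the conditions

**Theorem 2.** *Suppose Assumptions M and W hold.*

*(a) Under TR or NR, suppose the match is feasible and $\lambda>\kappa$. There is a $\hat\mu_0$ satisfying Assumption R for which the coverage of the confidence interval tends to zero. The same happens along some sequence of sample sizes with $\lambda=\kappa$, unless $\kappa$ has its largest possible value ($S$ for TR, $1$ for NR).*

*(b) In each case of Theorem 1, if $C$ is fixed and $Q$ has a density, then (1) can fail when $o_p$ is replaced by $O_p$ in the Lipschitz condition of Assumption R.*

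*(c) There is a population with bounded covariates and Gaussian outcomes for which (1) fails under NR, although $\hat\mu_0=\mu_0$, $C=1$ and $\lambda=1/2<\kappa_{\rm NR}$. Thus Assumption V cannot be omitted.*

## 5 Discussion

The choice among the GroupMatch designs affects the validity of inference. Instance replacement needs only pooled overlap. The other two designs need enough controls in every region of covariate space, and above capacity even a regression with a nearly parametric error rate may not restore coverage.

Several questions remain. At $\lambda=\kappa$ we show that failure is possible, but we do not classify the sequences of sample sizes for which it occurs. We do not know whether the extra conditional moment used for TR and NR at $\lambda=0$ is necessary. Our distance is Euclidean, and estimated scaling matrices are not covered. Finally, all the positive results require a consistent outcome regression.

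## References

[1] Pimentel SD, Forrow LV, Gellar J, Li J. Optimal matching approaches in health policy evaluations under rolling enrolment. J R Stat Soc A. 2020;183:1411–35.

[2] Glazer AK, Pimentel SD. Robust inference for matching under rolling enrollment. J Causal Inference. 2023;11. arXiv:2205.01061.

[3] Imai K, Kim IS, Wang EH. Matching methods for causal inference with time-series cross-sectional data. Am J Polit Sci. 2023;67:587–605.

[4] Otsu T, Rai Y. Bootstrap inference of matching estimators for average treatment effects. J Am Stat Assoc. 2017;112:1720–32.

[5] Abadie A, Imbens GW. Large sample properties of matching estimators for average treatment effects. Econometrica. 2006;74:235–67.

[6] Abadie A, Imbens GW. Bias-corrected matching estimators for average treatment effects. J Bus Econ Stat. 2011;29:1–11.

[7] Lin Z, Ding P, Han F. Estimation based on nearest neighbor matching: from density ratio to average treatment effect. Econometrica. 2023;91:2187–217.

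[8] Shi Z, Bhattacharjee C, Balasubramanian K, Polonik W. Gaussian and bootstrap approximation for matching-based average treatment effect estimators. arXiv:2412.17181.

[9] Chen S, Han F. Limit theorems of matching estimators with a fixed number of matches. arXiv:2411.05758.

[10] Viel S. Nearest-neighbour matching on unbounded supports and covariate shift transfer. arXiv:2605.16027.

[11] Abadie A, Imbens GW. A martingale representation for matching estimators. J Am Stat Assoc. 2012;107:833–43.

[12] Abadie A, Spiess J. Robust post-matching inference. J Am Stat Assoc. 2022;117:983–95.

[13] Sävje F. On the inconsistency of matching without replacement. Biometrika. 2022;109:551–8.

[14] Guo K, Rothenhäusler D. On the statistical role of inexact matching in observational studies. Biometrika. 2023;110:631–44.

[15] Jin Y. When does inexact matching ensure balance and inference without adjustment? arXiv:2610.10873.

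[16] Kanoria Y. Dynamic spatial matching. arXiv:2105.07329.

[17] Artstein Z. Distributions of random sets and random selections. Israel J Math. 1983;46:313–24.

[18] Platzman LK, Bartholdi JJ. Spacefilling curves and the planar travelling salesman problem. J ACM. 1989;36:719–37.

[19] Stone CJ. Consistent nonparametric regression. Ann Stat. 1977;5:595–620.

[20] Shapley LS. Complements and substitutes in the optimal assignment problem. Naval Res Logist Q. 1962;9:45–8.

[21] Aldous DJ. The ζ(2) limit in the random assignment problem. Random Struct Algorithms. 2001;18:381–418.

[22] Boucheron S, Lugosi G, Massart P. Concentration inequalities. Oxford University Press; 2013.

[23] Motoo M. On the Hoeffding's combinatorial central limit theorem. Ann Inst Stat Math. 1957;8:145–54.

# Supplementary material

## A Proof of Theorem 1

### A.1 Assumptions

**Assumption M.**

1. $n\to\infty$, $n=O(m)$, $C=o(m)$ and $\lambda_n\to\lambda\in[0,\infty]$.
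2. $\kappa_{\rm NR}>0$.
3. $A_i$ and $B_j$ have finite moments of some order greater than two. If $d=1$, they are bounded.
4. $0<v_1:=E\xi_i^2<\infty$ and $Ee_{jt}^2<\infty$ for all $t$. In the *sparse case*, meaning TR or NR with $\lambda=0$, the moments $E[|e_{jt}|^{2+\epsilon}\mid B_j]$ are bounded for some $\epsilon>0$.

**Assumption R.** Let $g=\hat\mu_0-\mu_0$. On a set that almost surely contains all the histories,

$$\sup_x\frac{|g(x)|}{1+\|x\|}\xrightarrow{p}0,\qquad \operatorname{Lip}(g)=o_p\big(n^{-1/2}(m/C)^{1/d}\big).$$

The regression may be fitted on the same data.

**Assumption W.** The weights are exchangeable and independent of the data and the marks. With $w_h=W_h-\bar W$, for every $\epsilon>0$,

$$\frac1N\sum_hw_h^2\xrightarrow{p}1,\qquad \frac1N\sum_hw_h^2\,1\{|w_h|>\epsilon\sqrt n\}\xrightarrow{p}0.$$

**Assumption V.** At least one of the following holds.

- (a) There is a random vector $Z_j\in\mathbb R^{d'}$ with a Lebesgue density such that $B_{jt}$ lists the coordinates of $Z_j$ in a $d$-element set $I_t$, where $I_1,\dots,I_S$ are distinct.
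- (b) $\Sigma_{tt}(B_j)=\sigma^2(B_{jt})$ for a measurable function $\sigma^2$ not depending on $t$.

Condition (a) holds in [2], with $Z_j$ the whole covariate path. It also permits continuous time-invariant covariates, listed once.

### A.2 Lemmas

Below, $c$ denotes positive constants independent of $n$, and bounds are asserted for large $n$.

Our first lemma bounds the discrepancy. For uniformly distributed points, the effect of excess supply on matching distances was determined by Kanoria [16]. Step 2 below is a form of Artstein's selection theorem [17], and the use of space-filling curves follows [18].

**Lemma 1.** *Assume M(1)–(3), and $\lambda<\kappa$ if the design is TR or NR. Then $E\mathcal D\le c(C/m)^{1/d}$.*

**Proof.** *Step 1: reduction.* Adding treated units cannot decrease $E\mathcal D$, as one sees by restricting the larger match and using exchangeability. Under IR, $E\mathcal D$ does not depend on $n$ and is at most its value under NR. Replacing $n$ by $\lfloor\kappa m/(2C)\rfloor$ where necessary, we may therefore assume that the design is TR or NR and $0<\lambda<\kappa$.

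Split the controls into $C$ groups of size $\lfloor m/C\rfloor$, and give each treated unit one match from each group. This reduces the problem to $C=1$. We must construct a match of expected total length $O(n^{1-1/d})$.

*Step 2: offers.* Consider measurable functions $\alpha_t(B_j)\in[0,1]$, subject under NR to $\sum_t\alpha_t\le1$. Set $\nu_t(F)=E[\alpha_t1\{B_{jt}\in F\}]$. We claim that some choice gives $\sum_t\nu_t=\kappa Q$.

The admissible $\alpha$ form a convex weak* compact set. Hence the measures $\sum_t\nu_t$ form a convex set, compact in the topology of integration against bounded Borel functions. If it omitted $\kappa Q$, separation would give a bounded Borel $\varphi$ with

$$\kappa\int\varphi\,dQ>\sup_\alpha\sum_t\int\varphi\,d\nu_t=\int_0^\infty\operatorname{cap}\{\varphi>y\}\,dy\ge\kappa\int\varphi^+dQ.$$

This is impossible, which proves the claim.

Independently across controls, let control $j$ offer instance $t$ with probability $\alpha_t(B_j)$, offering at most one instance under NR. Give each treated unit a random label such that $P(A_i\in F,\text{ label }t)=\nu_t(F)/\kappa$. Let shell $0$ be the closed unit ball, and let shell $l\ge1$ be $\{2^{l-1}<\|x\|\le2^l\}$, with $Q$-mass $Q_l$. *Class* $(t,l)$ consists of the treated units labeled $t$ and the offered $t$-th instances that lie in shell $l$.

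Within a class, the expected number of treated units in any set is $n/(\kappa m)$ times the expected number of offers there. This ratio is at most a fixed $\rho<1$.

*Step 3: a queue.* Fix a class. A Hilbert curve maps $[0,1]$ onto $[-2^l,2^l]^d$, with Hölder exponent $1/d$ and constant $c2^l$. Give each point its smallest preimage as its position. Scan the positions in increasing order, taking treated units first in ties. A treated unit joins a queue, and an offer is matched to a waiting unit if there is one.

Let $\Lambda(s)$ be the queue length after position $s$. It is the largest excess of treated units over offers in an interval $[s',s]$, or zero if there is no excess.

For an integer $k\ge0$, consider the intervals $[s',s]$ whose expected treated count lies in $[k,k+1)$, if there are any. The number $T_k$ of treated units in their union is binomial with mean at most $k+1$. The number $T_k'$ of offers in their intersection is an independent binomial with mean at least $k/\rho$. We have $\Lambda(s)\le\sum_k(T_k-T_k')^+$. Choose $\theta$ with $1<e^\theta<1/\rho$. Since $x^+\le e^{\theta x}/\theta$,

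$$E\Lambda(s)\le\theta^{-1}\sum_{k\ge0}\exp\{(k+1)(e^\theta-1)-k(1-e^{-\theta})/\rho\}\le c,$$

uniformly in $s$ and in the class.

For a treated unit in the class, let $\delta_i$ be the difference between its position and that of its match, or $1$ if it is left waiting. Then $\sum_i\delta_i\le\int_0^1\Lambda(s)\,ds+\Lambda(1)$. Hölder's inequality gives $E\sum_i\delta_i^{1/d}\le c(nQ_l)^{1-1/d}$. Summing over classes,

$$E\Big[\text{length of the pairs formed}+\sum_{i\text{ unmatched}}(1+\|A_i\|)\Big]\le cn^{1-1/d}\sum_l2^lQ_l^{1-1/d}.$$

The sum runs over shells of positive mass, and it is finite by M(3).

*Step 4: the remaining units.* Suppose $n'$ treated units remain. Since $\kappa_{\rm NR}\le1$ and $\kappa_{\rm TR}\le S$, at least $n'+cm$ trajectories (NR) or instances (TR) are unused. Assign the $n'$ of smallest norm, representing a trajectory by its first instance. Their total norm is at most $cn'\beta$, where $\beta=m^{-1}\sum_{j,t}\|B_{jt}\|$. If $d=1$, then $\beta$ is bounded. If $d\ge2$, then

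$$E[n'\beta]\le En'\,E\beta+nE|\beta-E\beta|\le c(n^{1-1/d}+n^{1/2})\le cn^{1-1/d}.$$

The completed match has the required length. □

The next lemma adapts Stone's cone argument [19] to trajectories and ties. Let $p_j$ be the probability that a treated unit selects trajectory $j$ under IR, given all control covariates.

**Lemma 2.** *Assume M(1)–(2). Under IR, for every integer $q\ge1$,*

$$E[p_j^q\mid B_j]\le c_q(C/m)^q,\qquad E[K_j^q\mid B_j]\le c_q(\lambda_n+\lambda_n^q).$$

**Proof.** Given the control covariates, $K_j$ is binomial with parameters $n$ and $p_j$. So the first bound implies the second. Fix an instance $z=B_{jt}$. Cover $\mathbb R^d\setminus\{0\}$ by finitely many cones, each excluding the origin, in which any two vectors make an angle less than $\pi/3$. It suffices to bound the contribution to $p_j$ from each translated cone $z+\mathcal C$, and from $z$ itself.

For $l\ne j$, let $r_l$ be the distance from $z$ to the nearest instance of trajectory $l$ in $z+\mathcal C$, or infinity if there is none. Let $r_{(C)}$ be the $C$-th smallest of these distances. If $x\in z+\mathcal C$ and $\|x-z\|\ge r_{(C)}$, then $C$ other trajectories are strictly closer to $x$ than $z$ is. The cone therefore contributes at most

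$$Q\{x\in z+\mathcal C:\|x-z\|<r_{(C)}\}\le G(r_{(C)}-)/\kappa_{\rm NR},$$

where $G$ is the distribution function of $r_l$. The variable $G(r_{(C)}-)$ is stochastically dominated by the $C$-th order statistic of $m-1$ uniforms. Its $q$-th moment is at most $q!(C/m)^q$.

Now suppose $Q\{z\}>0$. Let $r$ count the trajectories with an instance at $z$. Then $r-1$ is binomial with parameters $m-1$ and $b\ge\kappa_{\rm NR}Q\{z\}$. Compare the mark of $(j,t)$ with the mark of one instance at $z$ from each of the other $r-1$ trajectories. A treated unit at $z$ can select $(j,t)$ only if its mark is among the $C$ smallest, which has probability at most $C/r$. Summing binomial probabilities gives

$$Er^{-q}\le q!\,E\frac1{r(r+1)\cdots(r+q-1)}\le\frac{q!}{(mb)^q}.$$

Thus $Q\{z\}C/r$ also satisfies the required bound. □

Under TR and NR we have $K_j\le S$ and $\sum_jK_j=Cn$. Together with Lemma 2, this gives, for $q=2,3$,

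$$\begin{aligned}E[(K_j/C)^q\mid B_j]&\le cn/m&&\text{outside the sparse case},\\ \textstyle\sum_j(K_j/C)^q&\le cn&&\text{under TR and NR}.\end{aligned}\tag{A1}$$

For the next lemma, take design NR with $C$ fixed and $0<\lambda<\kappa$. Replace each treated unit by $C$ *slots*, and write $A_a$ for the history of slot $a$. Define the *cost* of a pair as $n^{1/d}$ times its length. Let $\Gamma_k$ be the minimum cost using controls $1,\dots,k$, and let $f(k)=E\Gamma_k$. By Lemma 1, there is $\eta>0$ such that the expected minimum cost remains $O(n)$ with as few as $(1-2\eta)m$ controls and as many as $(1+\eta)n$ treated units.

We use Shapley's theorem [20] in the following form. For arbitrary pair costs, the minimum cost of filling all slots is supermodular in the set of slots, and also in the set of controls, wherever filling is feasible. In words, an extra slot costs more when there are more slots, and an extra control saves less when there are more controls.

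Lemma 3 is a version, for selected instances, of the asymptotic essential uniqueness that Aldous [21] proved for assignment problems with independent costs. Our proof uses convexity instead of a local weak limit.

**Lemma 3.** *In this setting, assume M(1)–(3) and V(a). Let $M$ be the optimal match. Let $M'$ be a match of cost at most $\Gamma_m+o(n)$, with a deterministic error bound, chosen by a rule symmetric in the controls. Let $t_j,t_j'\in\{0,\dots,S\}$ be the instances they select from control $j$, with $0$ meaning unused. Then $P(t_1\ne t_1')\to0$.*

**Proof.** *Step 1: both matches nearly follow the same prices.* By Shapley's theorem and exchangeability, $\gamma(k)=f(k)-f(k+1)$ is nonincreasing. It is therefore bounded for $k\ge(1-\eta)m$. It suffices to work along a subsequence on which

$$\gamma(m-\lceil\epsilon m\rceil)\to\bar\gamma(\epsilon)\quad\text{for all rational }\epsilon\in(0,\eta).$$

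The function $\bar\gamma$ is nondecreasing, so $\bar\gamma(0+)$ exists.

Fix such an $\epsilon$, and put $k=m-\lceil\epsilon m\rceil$ and $J=\{k+1,\dots,m\}$. Let the *price* $\pi(a)$ be the decrease in $\Gamma_k$ when slot $a$ is deleted. For $j\in J$, set

$$y_{j0}=0,\qquad y_{jt}=\max_a\{\pi(a)-n^{1/d}\|A_a-B_{jt}\|\},\qquad y_j^*=\max_{0\le t\le S}y_{jt}.$$

Then $y_j^*$ is the saving from adding $j$ to the first $k$ controls. In particular, $Ey_j^*=\gamma(k)$.

By supermodularity, deleting a set of slots lowers $\Gamma_k$ by at most the sum of their prices. Apply this to the slots that $M'$ assigns to $J$. It shows that $M'$ costs at least $\Gamma_k-\sum_{j\in J}y_{jt_j'}$. Consequently,

$$\frac1{|J|}\sum_{j\in J}E[y_j^*-y_{jt_j'}]\le\gamma(k)-\frac{f(k)-f(m)}{m-k}+o(1)\le\bar\gamma(\epsilon)-\bar\gamma(0+)+o(1).\tag{A2}$$

For the last inequality, note that for each rational $\epsilon'\in(0,\epsilon)$, all but a fraction $\epsilon'/\epsilon+o(1)$ of the terms $\gamma(k),\dots,\gamma(m-1)$ are at least $\bar\gamma(\epsilon')-o(1)$. The same bound (A2) holds for $M$.

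*Step 2: near ties are rare.* Call $j\in J$ *ambiguous* if $y_j^*>0$ and at least two of $y_{j0},\dots,y_{jS}$ are within $\tau$ of $y_j^*$. We show that this has probability at most some $\omega(\tau)$, independent of $n$ and $\epsilon$, with $\omega(\tau)\to0$ as $\tau\to0$.

If $y_j^*>0$, the optimal match on controls $\{1,\dots,k,j\}$ uses $j$ through a pair $(a,t)$ attaining $y_j^*$. By exchangeability, the expected cost carried by $j$ in that match is $f(k+1)/(k+1)\le c$. So this cost exceeds $R$ with probability at most $c/R$. Outside that event, ambiguity implies that for some slot $a$, some $t\ge1$ and some $s\ne t$,

$$n^{1/d}\|A_a-B_{jt}\|\le R,\qquad\big|\pi(a)-n^{1/d}\|A_a-B_{jt}\|-y_{js}\big|\le\tau.\tag{A3}$$

Condition on the treated units and the first $k$ controls, which fixes the prices. Choose a coordinate in $I_t\setminus I_s$, with $I_0=\emptyset$, and fix the other coordinates of $Z_j$. Then $y_{js}$ is fixed. The pair cost has the form $(v^2+b^2)^{1/2}$, where $v$ is the chosen coordinate after centering and scaling by $n^{1/d}$, and $b$ is fixed. Condition (A3) confines $v^2$ to an interval of length at most $4R\tau$. Hence it confines $v$ to a set of measure at most $4\sqrt{R\tau}$.

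Each of the other $d-1$ coordinates in $I_t$ must lie in an interval of length $2Rn^{-1/d}$. Summing over the $Cn$ slots and over $s,t$, the values of $Z_j\in[-R,R]^{d'}$ that satisfy (A3) have Lebesgue measure at most

$$S^2\,Cn\cdot n^{-1}\cdot4\sqrt{R\tau}\,(2R)^{d'-1}.$$

Since $Z_j$ is independent of the prices and has a fixed density, the probability of this set tends to zero uniformly as $\tau\to0$. Letting $R\to\infty$ afterwards proves the claim.

*Step 3: conclusion.* Suppose $M$ uses $j\in J$. The analogue of $y_{jt_j}$ computed from the other $m-1$ controls is then nonnegative. It is almost surely nonzero, because equality to zero places $B_{jt_j}$ on one of finitely many spheres determined by the other units. Thus adding $j$ to the other $m-1$ controls gives a positive saving. By supermodularity, $y_j^*>0$.

If also $t_j'\ne t_j$, then either $j$ is ambiguous, or one of $y_{jt_j}$ and $y_{jt'_j}$ is below $y_j^*-\tau$. Symmetry, Markov's inequality and (A2) give

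$$\limsup P(t_1\ne0,\ t_1'\ne t_1)\le\omega(\tau)+2\{\bar\gamma(\epsilon)-\bar\gamma(0+)\}/\tau.$$

Let $\epsilon\to0$ and then $\tau\to0$. Finally, both matches use exactly $Cn$ trajectories, so $P(t_1=0,t_1'\ne0)=P(t_1\ne0,t_1'=0)\to0$. □

**Lemma 4.** *Under the conditions of Theorem 1, there are bounded constants $v_{0,n}\ge0$ such that $V-v_{0,n}\xrightarrow{p}0$.*

**Proof.** By (A1) and M(4), $EV=O(1)$. It suffices to show that $V$ differs from its median by $o_p(1)$. This property can be checked along subsequences, and it is preserved under approximation in $L^1$ uniformly in $n$.

First consider NR with $\lambda>0$ and V(b). By (A1), we may approximate $\sigma^2$ in $L^1(\operatorname{cap}_{\rm TR})$ by a bounded Lipschitz function. For such a function,

$$V=\frac1{nC}\sum_i\sigma^2(A_i)+O(\mathcal D),$$

which concentrates by Lemma 1.

In all other cases we may assume that the entries of $\Sigma$ are bounded. This holds already in the sparse case. Otherwise, replace $\Sigma$ by $\Sigma\,1\{\operatorname{tr}\Sigma\le R\}$ and use (A1).

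Put $\Psi=nC^2V$, and let $\Psi^{-h}$ be its value after deleting unit $h$ and rematching. Group the marks $u_{ijt}$ with treated unit $i$. The Efron–Stein inequality [22] gives $\operatorname{Var}\Psi\le\sum_hE(\Psi-\Psi^{-h})^2$.

*Design IR.* Deleting treated unit $i$ changes $\Psi$ by at most $c\sum_jM_{ij}K_j$. By Cauchy–Schwarz, the squares of these changes sum to at most $cC\sum_jK_j^3$.

Let $K_j^+$ be the counts with $C+1$ matches per treated unit, and let $l(i)$ be the additional trajectory selected by $i$. Deleting control $j$ changes $\Psi$ by at most $c(K_j^2+\sum_iM_{ij}K^+_{l(i)})$. Use Cauchy–Schwarz and $xy^2\le x^3+y^3$. The squares of these changes sum to at most

$$c\sum_jK_j^4+c\sum_{i,j}M_{ij}K_j(K^+_{l(i)})^2\le cC\sum_j(K_j^+)^4.$$

Lemma 2 now gives

$$\operatorname{Var}V\le\frac{cCm(\lambda_n+\lambda_n^4)}{n^2C^4}=c\Big(\frac1{nC^2}+\frac{Cn^2}{m^3}\Big)\to0.$$

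*Design TR.* Matches are integer flows in the network $i\to(i,j)\to(j,t)\to\text{sink}$, with unit arc capacities and supply $C$ at each $i$. The middle arcs have costs $(\|A_i-B_{jt}\|,u_{ijt})$, ordered lexicographically.

Decompose the difference between the optimal flows before and after a deletion into simple paths and cycles, each traversing its arcs in the direction of that difference. A cycle avoiding the deleted unit could be subtracted from one flow and added to the other. This would preserve feasibility and the sum of their costs, contradicting uniqueness.

Deleting a treated unit therefore gives exactly $C$ paths, each containing one sink arc. Deleting control $j$ gives at most $K_j$ cycles, each containing two sink arcs. The flows on the sink arcs are the weights $K_{lt}$. So $\Psi$ changes by at most $cC$ in the first case and $cK_j$ in the second. Since $\sum_jK_j^2\le SCn$, we obtain $\operatorname{Var}V\le c/(nC^2)$.

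*Design NR.* Here $V\le c/C$. Passing to a subsequence, we may assume that $C$ is fixed.

Suppose $\lambda=0$. If the IR choices of unit $i$ avoid the trajectories used by the optimal NR match of the other treated units, then $i$ receives those choices under NR. By Cauchy–Schwarz and Lemma 2, this fails with probability at most

$$(Cn)^{1/2}(mEp_1^2)^{1/2}\to0.$$

Moreover, under IR, $E\sum_jK_j(K_j-1)\le n^2mEp_1^2=o(n)$. Hence the values of $V$ under NR and IR differ by $o_p(1)$, and the IR case applies.

It remains to treat $\lambda>0$ under V(a). We perturb the objective and study its optimal value, a device also used in [15]. Put $H(M)=\sum_{j,t}K_{jt}\Sigma_{tt}(B_j)$, so that $V=H(M)/(nC^2)$. For $\theta\in[0,1]$, let $\Gamma^\theta$ be the minimum of cost plus $\theta H$. We claim that for each fixed $\theta$,

$$\operatorname{Var}\Gamma^\theta=o(n^2).\tag{A4}$$

Let $X$ be the change in $\Gamma^\theta$ when one unit is resampled. By Efron–Stein, it is enough to show $EX^2=o(n)$.

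By Shapley's theorem, $E\Gamma^\theta$ is convex in the number of treated units and in the number of controls, with the scale $n^{1/d}$ held fixed. It is nonnegative, and it is $O(n)$ throughout the range specified before Lemma 3. Thus deleting one unit changes $\Gamma^\theta$ by an amount of bounded mean. It follows that $E|X|\le c$.

If $d\ge2$, keeping the match fixed shows that $|X|\le n^{1/2}\Xi$, where $\Xi$ has a fixed square-integrable law. Therefore

$$EX^2\le Rn^{1/2}E|X|+nE[\Xi^2;\Xi>R]$$

for every $R$, and so $EX^2=o(n)$.

If $d=1$, then $|X|\le cn$. Deleting a unit changes $\Gamma^\theta$ by at most $C\max_a\pi(a)$, where prices are now computed for the perturbed costs with $m$ or $m-1$ controls. Suppose some $\pi(a)>\epsilon n$. By supermodularity, each additional slot within distance $\epsilon/2$ of $A_a$ raises the minimum cost by at least $\epsilon n/2$. Balls of this radius centered in the compact support of $Q$ have mass bounded below. Adding $\lfloor\eta n\rfloor$ fresh treated units therefore produces a minimum cost of at least $c_\epsilon n^2$, with conditional probability at least one half.

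That enlarged minimum has mean $O(n)$, and each of its $O(n)$ units affects it by at most $cn$. By the bounded differences inequality [22], it exceeds $c_\epsilon n^2$ with exponentially small probability. Hence $P(|X|>\epsilon n)$ is exponentially small for every $\epsilon>0$. Together with $E|X|\le c$, this gives $EX^2=o(n)$ and proves (A4).

Choose $\theta_n\to0$ so slowly that $\operatorname{Var}\Gamma^{\theta_n}+\operatorname{Var}\Gamma^0=o(\theta_n^2n^2)$. Let $M'$ minimize the perturbed objective, with ties broken by the marks. Its unperturbed cost is at most $\Gamma^0+c\theta_nn$, and

$$H(M')\le\frac{\Gamma^{\theta_n}-\Gamma^0}{\theta_n}\le H(M).$$

By Lemma 3, $E|H(M)-H(M')|=o(n)$. The middle expression has variance $o(n^2)$. Thus $H(M)/n$ concentrates, and so does $V$. □

### A.3 Proof

Let $\tilde\Delta$ be the estimator with $\mu_0$ in place of $\hat\mu_0$, and put $\zeta_j=C^{-1}\sum_tK_{jt}e_{jt}$. Lemma 1 and Assumption R give $\sqrt n|\hat\Delta-\tilde\Delta|\le\sqrt n\operatorname{Lip}(g)\mathcal D=o_p(1)$. Hence

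$$\sqrt n(\hat\Delta-\Delta)=n^{-1/2}\sum_i\xi_i-n^{-1/2}\sum_j\zeta_j+o_p(1).\tag{A5}$$

With $\bar e_j=\max_t|e_{jt}|$, we have

$$\zeta_j^21\{|\zeta_j|>R\}\le(K_j/C)^2\bar e_j^21\{\bar e_j>\sqrt R\}+(K_j/C)^3\bar e_j^2/\sqrt R.$$

The counts are independent of the errors given the control covariates. So (A1) and M(4) imply

$$\lim_{R\to\infty}\limsup_n\frac1n\sum_jE[\zeta_j^2;|\zeta_j|>R]=0.\tag{A6}$$

*The sampling law.* Condition on the treated data, the control covariates and the marks. The $\zeta_j$ are then independent and centered, with total variance $nV$. By (A6) they satisfy Lindeberg's condition in probability. The conditional characteristic function of $n^{-1/2}\sum_j\zeta_j$ is therefore $\exp(-s^2V/2)+o_p(1)$. Lemma 4 lets us replace $V$ by $v_{0,n}$.

The first sum in (A5) is measurable with respect to the conditioning variables, and it converges in law to $N(0,v_1)$. Thus $\sqrt n(\hat\Delta-\Delta)$ is asymptotically $N(0,\sigma_n^2)$, with $\sigma_n^2=v_1+v_{0,n}$.

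*The bootstrap law.* Put $\tilde z_i=\xi_i$ and $\tilde z_{n+j}=-\zeta_j$. We first show that

$$\frac1n\sum_h(z_h-\tilde z_h)^2\xrightarrow{p}0.\tag{A7}$$

For treated units the difference is $-g(A_i)-(\hat\Delta-\Delta)$. Assumptions R and M(3) handle the first term. The second is $o_p(1)$ by (A5) and $EV=O(1)$.

For controls the difference is $C^{-1}\sum_tK_{jt}g(B_{jt})$. Outside the sparse case, use Assumption R and the bound

$$n^{-1}\sum_j(K_j/C)^2\max_t(1+\|B_{jt}\|)^2=O_p(1),$$

which follows from (A1). In the sparse case, compare $g(B_{jt})$ with $g(A_i)$ for the matched unit $i$. Cauchy–Schwarz and $K_j\le S$ bound the control part of (A7) by

$$\frac{2S}{Cn}\sum_ig(A_i)^2+2n\{\operatorname{Lip}(g)\mathcal D\}^2=o_p(1).$$

This proves (A7).

Next, $n^{-1}\sum_j\zeta_j^2-V\xrightarrow{p}0$. Indeed, after discarding terms with $|\zeta_j|>R$, the conditional variance of this average is at most $R^2V/n$, and (A6) controls the discarded terms. Together with (A7), this gives

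$$\frac1n\sum_hz_h^2=v_1+V+o_p(1).$$

Since $z^21\{|z|>2R\}\le4\tilde z^21\{|\tilde z|>R\}+4(z-\tilde z)^2$, the quantity $n^{-1}\sum_hz_h^21\{|z_h|>R\}$ also tends to zero in probability as $n\to\infty$ and then $R\to\infty$.

Given the data and the unordered weights, $\sqrt nU^*$ has the law of $\sum_h\delta_{h,\varsigma(h)}$, where $\delta_{hh'}=z_hw_{h'}/\sqrt n$ and $\varsigma$ is a uniform permutation. The combinatorial central limit theorem [23] states that, for an array with zero row and column sums and $N^{-1}\sum\delta_{hh'}^2$ bounded away from zero and infinity, such a sum is asymptotically normal with that variance provided

$$N^{-1}\sum_{h,h'}\delta_{hh'}^21\{|\delta_{hh'}|>\epsilon\}\to0\quad\text{for all }\epsilon>0.$$

This condition holds in probability, by Assumption W and the inequality

$$1\{|\delta_{hh'}|>\epsilon\}\le1\{|z_h|>R\}+1\{|w_{h'}|>\epsilon\sqrt n/R\}.$$

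Applying the theorem along subsequences and averaging over the weights gives

$$\sup_r\Big|P\{\sqrt nU^*\le r\mid\text{data}\}-\Phi\big(r/\sqrt{v_1+V}\big)\Big|\xrightarrow{p}0.\tag{A8}$$

The derivation of (A8) did not use Lemma 4 or Assumption V. Lemma 4 now replaces $v_1+V$ by $\sigma_n^2$, which completes the proof. □

## B Proof of Theorem 2

### B.1 Load above capacity

If $\lambda>\kappa$, inner regularity gives a compact $F$ with $\operatorname{cap}(F)<\lambda Q(F)$. Since $\operatorname{cap}$ is continuous along decreasing sequences of sets, some open neighborhood $F'$ of $F$ still has $\operatorname{cap}(F')<\lambda Q(F)$. Choose a smooth compactly supported $\varphi$ with $1_F\le\varphi\le1_{F'}$. For every feasible match, the law of large numbers gives

$$\frac1n\sum_i\varphi(A_i)-\frac1{Cn}\sum_{j,t}K_{jt}\varphi(B_{jt})\ge Q(F)-\frac{\operatorname{cap}(F')}{\lambda}-o_p(1).$$

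The constant on the right is positive.

Take $\hat\mu_0=\mu_0+n^{-1/2}(\log n)\varphi$. This satisfies Assumption R because $m/C\asymp n$. By (A1), $\sqrt n(\tilde\Delta-\Delta)=O_p(1)$, and so $\sqrt n(\hat\Delta-\Delta)\to-\infty$ in probability.

On the other hand, (A1) gives $n^{-1}\sum_hz_h^2=O_p(1)$. Given the data and the unordered weights, $\sqrt nU^*$ has mean zero and variance $(N-1)^{-1}\sum_hw_h^2\cdot n^{-1}\sum_hz_h^2=O_p(1)$. The bootstrap quantiles of $\sqrt nU^*$ are therefore bounded in probability, and coverage tends to zero.

If $\kappa$ is below its largest possible value, the loads $\kappa+1/k$ are feasible for large $k$. Apply the construction to each, with $C=1$. Letting $k=k(n)\to\infty$ sufficiently slowly preserves both Assumption R and the vanishing coverage, and gives $\lambda=\kappa$. This proves (a). □

### B.2 The regression rate

Let $\mathcal B$ be the set of all control instances, and take

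$$g(x)=n^{-1/2}\min\{m^{1/d}\operatorname{dist}(x,\mathcal B),1\}.$$

Then $\sup|g|\le n^{-1/2}$ and $\operatorname{Lip}(g)\le n^{-1/2}m^{1/d}$, and $g$ vanishes on $\mathcal B$.

The set of points within $\epsilon m^{-1/d}$ of $\mathcal B$ has Lebesgue measure at most $c\epsilon^d$. Its $Q$-mass is therefore at most one half for a small fixed $\epsilon$. Hence $\sqrt n(\hat\Delta-\tilde\Delta)\le-\epsilon/3$ with probability tending to one. Theorem 1, applied to $\tilde\Delta$, gives $\liminf P(\hat\Delta\le\Delta)>1/2$.

However, (A7) still holds, so (A8) gives $P(U^*\le0\mid\text{data})\xrightarrow{p}1/2$. This proves (b). □

### B.3 Necessity of an additional hypothesis without replacement

The idea is to arrange the covariates in a long cycle of clusters. Sampling fluctuations then determine which instance most controls on the cycle must use.

*The population.* Take $d=1$, $S=3$, $C=1$ and $m=2n$. Let $\omega=(\omega_1,\omega_2,\dots)$ be a sequence of fair bits. Let $\omega^+$ be obtained by adding one with carry, treating $\omega_1$ as the least significant digit. Set $x(\omega)=\sum_l\omega_l\delta_l$, where $\delta_1=1/3$ and the numbers $0<\delta_{l+1}\le\delta_l/3$ are chosen below. Let $y$ be independent and uniform on $[2,3]$.

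A treated history is $x(\omega)$ or $y$, with equal probabilities. Call these *left* and *right* units. A control is *linked* with probability $1/3$, and then has histories $(x(\omega),x(\omega^+),y)$. Otherwise its histories are $(y,y,y)$. For every Borel $F$,

$$\operatorname{cap}_{\rm NR}(F)\ge\tfrac13P(x(\omega)\in F)+\tfrac23P(y\in F)\ge\tfrac23Q(F).$$

Thus $\lambda=1/2<\kappa_{\rm NR}$. Let outcomes be conditionally independent centered normals, with variance two at the second instance of a linked control and variance one elsewhere. Take $\hat\mu_0=\mu_0=0$.

Consider the sample sizes $n=2k^2$ with $k=2^l$. The first $l$ bits divide the left points into $k$ clusters, indexed modulo $k$. Each cluster has diameter less than $2\delta_{l+1}$, and different clusters are at least $\delta_l/2$ apart. A linked control whose first instance is in cluster $h$ has its second instance in cluster $h+1$.

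*Separating the two sides.* Match the right treated units optimally on their own, using the $y$-values. The set $J_0$ of controls used is almost surely unique, since total lengths for different sets are different signed sums of independent continuous variables. The gap to the best match using another set is therefore positive, and its law does not depend on the $\delta$'s. Choose $\delta_{l+1}$ so small that $2n\delta_{l+1}<\delta_l/2$, and so that this gap exceeds $2n\delta_{l+1}$ with probability at least $1-1/l$.

On that event, suppose the left units can all be matched within their clusters, using controls outside $J_0$. Their total length is then at most $2n\delta_{l+1}$. It follows that every optimal match uses $J_0$ for the right units and matches the left units within clusters.

*Counting.* For $h=1,\dots,k$, let $a_h$ count the treated units in cluster $h$. Let $b_h$ count the linked controls outside $J_0$ whose first instance is in that cluster. Put $G_h=\sum_{h'\le h}(b_{h'}-a_{h'})$, with $G_0=0$.

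The total $a=\sum_ha_h$ is binomial with parameters $n$ and $1/2$. The set $J_0$ is independent of the linking indicators and the bits. So, given $a$, the total $\sum_hb_h$ is binomial with parameters $n+a$ and $1/3$. Both totals have mean $k^2$, and given the totals the cluster labels are independent and uniform. Donsker's theorem gives

$$\big(G_{\lfloor ks\rfloor}/k\big)_{0\le s\le1}\Rightarrow\big(\sqrt2\,\mathbb B(s)+sG\big)_{0\le s\le1},$$

where $\mathbb B$ is a Brownian bridge and $G$ is an independent nondegenerate centered normal. Chernoff's bound gives $\max_h|a_h/k-1|\xrightarrow{p}0$.

Let $f_h$ be the number of the $b_h$ controls that are matched through their second instance, with $f_0=f_k$. A within-cluster match with these counts exists exactly when

$$0\le f_{h-1}\le a_h,\qquad f_h+a_h-f_{h-1}\le b_h\qquad(1\le h\le k).$$

The second condition says that $f_h-G_h$ is nonincreasing. Hence every such match satisfies

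$$G_h-G_k\le f_h\le a_1+G_h.\tag{B1}$$

Choose a continuous $\psi:[0,1]\to[0,0.9]$ that vanishes at both endpoints and has integral $0.8$. Let $E_\pm$ be the event that $G_k>0$ and $|G_h/k\mp\psi(h/k)|<0.01$ for all $h$. The limit process has full support among continuous paths starting at zero. So both events have probability bounded away from zero.

On either event, apart from a set of vanishing probability, a within-cluster match exists. Take $f_h=f_0+G_h$ for $h<k$, with $f_0=\lceil0.05k\rceil$ on $E_+$ and $f_0=\lceil0.95k\rceil$ on $E_-$. The optimal match therefore satisfies (B1). This gives

$$\sum_hf_h\ge(0.78-o_p(1))k^2\ \text{ on }E_+,\qquad\sum_hf_h\le(0.21+o_p(1))k^2\ \text{ on }E_-.$$

For this match, $V=1+\sum_hf_h/n$. Thus each of the events $V\ge1.38$ and $V\le1.11$ has probability bounded away from zero. By (A8), the bootstrap distribution function cannot be within $o_p(1)$ of any deterministic sequence of distribution functions. Hence (1) fails, which proves (c). □
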